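\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\K{{\bf K}_{rat}(X)}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}

\begin{document}
\title{A piecewise Bernstein-Ku\v{s}nirenko theorem for arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_1,\ldots,L_m$ be big subspaces of rational functions on an irreducible $n$-dimensional variety. We prove that the semigroup they generate is a finite union of finitely generated subsemigroups on each of which the Bernstein-Ku\v{s}nirenko formula holds. That is, one can attach rational polytopes in $\R^n$ to the subspaces so that products go to Minkowski sums and all the intersection indices become $n!$ times mixed volumes. The same is true, with Newton polyhedra, for mixed multiplicities of ideals in any Noetherian local ring. Both results come from a converse to the Alexandrov-Fenchel inequality: a rational Lorentzian polynomial with positive coefficients is a volume polynomial of polytopes on each cone of a finite fan. For subspaces which need not be big, we show that the formula holds for the subspaces $L_i(L_1\cdots L_m)^k$ as soon as $k$ exceeds a constant depending only on $n$ and $m$.
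\end{abstract}

\maketitle
\tableofcontents

\noindent{\it Key words:} Intersection index, mixed volume, Bernstein-Ku\v{s}nirenko theorem, Alexandrov-Fenchel inequality, Lorentzian polynomial, mixed multiplicity.\\

\noindent{\it AMS subject classification:} 14C20, 52A39, 13H15\\

\section{Introduction}

Let $X$ be an irreducible complex variety of dimension $n$, and let $\K$ be the multiplicative semigroup of non-zero finite dimensional subspaces of $\C(X)$. Kaveh and Khovanskii \cite{KK1} defined an intersection index $[L_1,\ldots,L_n]$ on $\K$. It counts the solutions of a generic system $f_1=\cdots=f_n=0$, $f_i\in L_i$, away from poles and base points. If $X=(\C^*)^n$ and the subspaces are spanned by monomials, the Bernstein-Ku\v{s}nirenko theorem \cite{Be,Ku} says that the Newton polytopes $\Delta(L)$ satisfy
\begin{equation}\label{eq-BK}
\Delta(LM)=\Delta(L)+\Delta(M),\qquad [L_1,\ldots,L_n]=n!\,V(\Delta(L_1),\ldots,\Delta(L_n)),
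\end{equation}
where $V$ is the mixed volume. In this paper we ask how much of (\ref{eq-BK}) survives on an arbitrary variety.

Newton-Okounkov bodies \cite{KK2,LM} give the second identity when all the $L_i$ coincide. They are not additive, and for this reason, as is pointed out in \cite{KK1}, they generalize Ku\v{s}nirenko's theorem but not Bernstein's. No other choice of bodies can work on the whole of $\K$: there are already three big subspaces on $\C^3$ whose indices are not the mixed volumes of any three convex bodies (Proposition \ref{prop-three}).

Our main result is that (\ref{eq-BK}) holds {\it piecewise}. Take any big subspaces $L_1,\ldots,L_m\in\K$ and write $L^x=L_1^{x_1}\cdots L_m^{x_m}$.\footnote{The only property of a big subspace $L$ that we use is $[L,\ldots,L]>0$.} {\it The orthant of exponents $x$ can be divided into finitely many rational cones so that, on each cone, there are rational polytopes $\Delta(L^x)\subset\R^n$ which satisfy both identities in (\ref{eq-BK})} (Corollary \ref{cor-subspaces}). The cones cover the closed orthant, so every element of the semigroup is accounted for. There is a local counterpart with no hypothesis of bigness. In any Noetherian local ring, the mixed multiplicities of products of finitely many $\fm$-primary ideals are piecewise the mixed covolumes of Newton polyhedra (Corollary \ref{cor-ideals}).

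The only facts about the index that enter the proof are multi-linearity, positivity and the Alexandrov-Fenchel inequality. Polynomials which obey this inequality are called Lorentzian \cite{BH}. So what we really prove is a converse to the Alexandrov-Fenchel inequality: {\it every rational Lorentzian polynomial with positive coefficients is, on each cone of a finite fan, the volume of an additive family of polytopes} (Theorem \ref{th-main}).

The fan depends on the polynomial. Our second result gives a cone which does not, and it applies to all subspaces, big or not. {\it There is a number $k(n,m)$ such that for every $X$, every $L_1,\ldots,L_m\in\K$ and every $k\geq k(n,m)$, the indices of the subspaces $L_i(L_1\cdots L_m)^k$ are $n!$ times the mixed volumes of $m$ rational polytopes} (Corollary \ref{cor-uniform}).

In both theorems the polytopes are made by cutting small caps off the corners of a fixed polytope. Caps at different corners do not interact, so the problem becomes linear: one has to write a given polynomial as a positive combination of volumes of caps. The difficulty in the first theorem lies at the boundary of the orthant. There the quadratic forms of the Hodge index theorem degenerate, and the caps must respect all their kernels at once.

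We should say what is not achieved. The polytopes are built from the intersection indices and are not canonical, so the theorems describe the structure of the index rather than compute it. Also, we do not know whether a finite fan exists when the subspaces are not big.

The closest earlier results are the following. Shephard \cite{Sh} showed that every Lorentzian polynomial in two variables is a volume polynomial of convex bodies, and Heine \cite{He} did the same for quadratic forms in three variables. Their works also show that this fails with more variables; see \cite{Me} and the survey \cite{Hu}. Wilms proved that Newton-Okounkov bodies for suitable flags are additive on two-dimensional subcones of the ample cone \cite{W1}, and that they compute a given intersection number of ample line bundles \cite{W2}. Ayzenberg and Masuda \cite{AM} realized arbitrary polynomials by multi-fans, where convexity is given up. A precedent for additivity on the cones of a finite fan is provided by the string polytopes of flag varieties \cite{AB}. We borrow three ideas from elsewhere. These are Shephard's simplices (Lemma \ref{lem-two}), a standard argument on equality in the Alexandrov-Fenchel inequality (Lemma \ref{lem-kernel}, cf.\ \cite[Section 7.6]{Sc} and \cite{SvH}), and the compactness of the space of orders, as it is used for Gr\"obner bases in \cite{Si} (Lemma \ref{lem-compact}).

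The material is arranged as follows. Section \ref{sec-prelim} contains the definitions. In Section \ref{sec-kernels} we localize the problem at a flag and study the kernels along it. Section \ref{sec-caps} constructs the caps, and Section \ref{sec-main} proves the piecewise theorem. Section \ref{sec-uniform}, which relies only on Section \ref{sec-prelim}, proves the uniform theorem.

\section{Preliminaries on forms and polyhedra}\label{sec-prelim}

\subsection{Lorentzian forms}
Throughout $n\geq2$, $E=\R^m$ and $E_+$ is the closed positive orthant in $E$. By a {\it form} we mean a symmetric $n$-linear function $F$ on $E$. We identify it with the polynomial $F(x)=F(x,\ldots,x)$.

\begin{Def}
A form $F$ with non-negative coefficients is {\it Lorentzian} if for all $u_1,\ldots,u_n\in E_+$
$$F(u_1,u_2,u_3,\ldots,u_n)^2\geq F(u_1,u_1,u_3,\ldots,u_n)\,F(u_2,u_2,u_3,\ldots,u_n).$$
It is {\it reverse Lorentzian} if the opposite inequality always holds. It is {\it positive} if $F(u_1,\ldots,u_n)>0$ for all non-zero $u_i\in E_+$.
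\end{Def}

\begin{Lem}\label{lem-hodge}
Let $u_3,\ldots,u_n\in E_+$ and $B=F(\cdot,\cdot,u_3,\ldots,u_n)$. Let $u\in E_+$ satisfy $B(u,u)>0$, and let $x\in E$.
1) If $F$ is Lorentzian then $B(x,x)\leq B(x,u)^2/B(u,u)$. In particular, $B(x,u)=0$ implies $B(x,x)\leq0$, with equality only for $x\in\ker B$.
2) If $F$ is reverse Lorentzian then $B(x,x)\geq B(x,u)^2/B(u,u)$. In particular, $B$ is positive semi-definite.
\end{Lem}
\begin{proof}
The quantity $B(x,u)^2-B(x,x)B(u,u)$ does not change when we add a multiple of $u$ to $x$. If $u$ is an interior point of $E_+$ we can move $x$ into $E_+$ in this way. The other $u$ are obtained by continuity. Finally, if $B(x,u)=B(x,x)=0$, then $x$ is orthogonal to the hyperplane $u^\perp$, on which $B$ is semi-definite, and also to $u$.
\end{proof}

\begin{Ex}\label{ex-index}
For $L_1,\ldots,L_m\in\K$ there is a rational form $F$ with $F(u_1,\ldots,u_n)=[L^{u_1},\ldots,L^{u_n}]$ for $u_i\in\Z^m_{\geq0}$. On a suitable projective model of $X$ these indices are intersection numbers of base point free divisors \cite[Sections 6 and 7]{KK1}. By the Khovanskii-Teissier inequalities for nef divisors \cite[Section 1.6]{La}, $F$ is Lorentzian and $F(u_1,\ldots,u_n)^n\geq F(u_1)\cdots F(u_n)$. Hence $F$ is positive when the $L_i$ are big.
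\end{Ex}

\begin{Ex}\label{ex-mult}
Let $\fa_1,\ldots,\fa_m$ be $\fm$-primary ideals in an $n$-dimensional Noetherian local ring, and write $\fa^x=\fa_1^{x_1}\cdots\fa_m^{x_m}$. The mixed multiplicities $e(\fa^{u_1},\ldots,\fa^{u_n})$ are the values of a positive rational form. This form is reverse Lorentzian by the inequality of Teissier and Rees-Sharp. (Superficial elements reduce it to dimension two; see \cite[Chapter 17]{SH}, and \cite{KK3} for local rings of varieties.)
\end{Ex}

\subsection{Additive families of polyhedra}
Let $O$ be the closed positive orthant in $\R^n$ and $T=\{p\in O\mid \sum p_i\leq1\}$. We write $|A|$ for the volume of a set $A$. A {\it Newton polyhedron} is a convex polyhedron $N\subset O$ such that $\Omega=O\setminus N$ is bounded. We call $\Omega$ the {\it cap} and $|\Omega|$ the {\it covolume} of $N$, and we put $0\cdot N=O$. The covolume is a polynomial with respect to the Minkowski sum, and its polarization is the {\it mixed covolume} \cite{KT}.

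\begin{Def}
Let $\cC\subset E$ be a rational polyhedral cone. A family $P(x)$, $x\in\cC$, of polytopes or of Newton polyhedra is {\it additive} if $P(\lambda x+\lambda'x')=\lambda P(x)+\lambda'P(x')$ for $\lambda,\lambda'\geq0$, and $P(x)$ has rational vertices for rational $x$. The family {\it realizes} a form $F$ on $\cC$ if $F(x)$ is $n!$ times the volume (respectively, the covolume) of $P(x)$.
\end{Def}

In this case $F(u_1,\ldots,u_n)$ is $n!$ times the mixed volume (covolume) of the $P(u_i)$, for all $u_i\in\cC$. Stretching one coordinate multiplies all volumes by any given positive rational number, so the factor $n!$ plays no role.

Let $Q$ be a rational polytope or Newton polyhedron. A {\it system of $r$ corners} of $Q$ is a collection of rational affine isomorphisms $g_i(p)=b_i+M_ip$, $1\leq i\leq r$, such that $g_i(T)\subset Q\subset g_i(O)$ and the sets $g_i(T)$ are disjoint. Any $r$ simple vertices give such a system. By truncating simple vertices repeatedly we obtain, for every $r$, a polytope and a Newton polyhedron of positive covolume which have $r$ corners.

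\begin{Lem}[Cutting the corners]\label{lem-cut}
Let $\ell$ be a rational linear function which is non-negative on $\cC$. Let $N_i(x)$ be additive families of Newton polyhedra on $\cC$ with caps $\Omega_i(x)\subset\ell(x)T$. Then
$$P(x)=\ell(x)Q\setminus\bigcup_i\big(\ell(x)b_i+M_i\Omega_i(x)\big)$$
is an additive family, and the volume removed from $\ell(x)Q$ is $\sum_i|\det M_i|\,|\Omega_i(x)|$.
\end{Lem}
\begin{proof}
The removed sets are disjoint. The set $P(x)$ is the intersection of $\ell(x)Q$ with the polyhedra $\ell(x)b_i+M_iN_i(x)$, so it is convex. Let $\xi$ be a linear function bounded below on $Q$. It suffices to show that $\min_{P(x)}\xi$ is linear in $x$.

Suppose that $\xi$ attains its minimum on $Q$ only at $b_i$. Then the minimum of $\xi\circ M_i$ on $N_i(x)$ is attained in $\ell(x)T$. Hence $\min_{P(x)}\xi=\ell(x)\xi(b_i)+\min_{N_i(x)}\xi\circ M_i$.

In the remaining case the minimizing face of $\ell(x)Q$ is not removed entirely. Indeed, if it meets the $i$-th removed set, it contains a vertex of $\ell(x)g_i(T)$ other than $\ell(x)b_i$, and such vertices are not removed. Hence $\min_{P(x)}\xi=\ell(x)\min_Q\xi$.
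\end{proof}

\section{Kernels of a form along a flag}\label{sec-kernels}

\subsection{Orders and their cones}
Let $\Gamma$ be the $\Q$-vector space of rational linear functions on $E$. By an {\it order} we mean a total order which makes $\Gamma$ an ordered vector space in which the coordinates $x_1,\ldots,x_m$ are positive. A {\it cone of the order} is a subset of $E_+$ defined by finitely many inequalities $y(x)\geq0$, where each $y\in\Gamma$ is positive in the order. Such a cone has non-empty interior, since a sum of positive elements is never zero.

\begin{Lem}\label{lem-compact}
Choose one cone for each order. Then finitely many of the chosen cones cover $E_+$.
\end{Lem}
\begin{proof}
The orders form a closed subset of the compact space $\{+,-\}^{\Gamma\setminus\{0\}}$. The orders in which the functions defining a chosen cone are all positive form an open set. So finitely many of these open sets contain all the orders. Given $x\in E_+$, order $\Gamma$ lexicographically by the values at $x$ and then at the standard basis vectors. Every function which is positive in this order is non-negative at $x$. Hence $x$ lies in one of the finitely many cones.
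\end{proof}

\begin{Lem}\label{lem-param}
Let $N(x)=\{p\mid\xi_a(p)\geq y_a(x)\text{ for all }a\}$, where the $\xi_a$ and $y_a$ are finitely many rational linear functions. If $N(x)$ is a Newton polyhedron for all $x$ in a cone of an order, then it is additive on a smaller cone of this order.
\end{Lem}
\begin{proof}
For each set $S$ of $n$ indices with independent $\xi_a$, let $p_S(x)$ be the solution of the equations $\xi_a(p)=y_a(x)$, $a\in S$. Pass to a cone on which every function $\xi_a(p_S(x))-y_a(x)$ has, in the weak sense, the sign that it has in the order. Let $\xi$ be bounded below on $O$ and let $x$ be an interior point of the cone. By linear programming duality there is an $S$ such that $p_S(x)\in N(x)$ and $\xi$ is a non-negative combination of the $\xi_a$, $a\in S$. Then $p_S(x')\in N(x')$ for every $x'$ in the cone. So $\min_{N(x')}\xi=\xi(p_S(x'))$ is linear in $x'$.
\end{proof}

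Given a basis $v_1,\ldots,v_m$ of $E$, let $E_j$ be the span of $v_1,\ldots,v_j$. The {\it level} of a real linear function $y\neq0$ is the least $j$ with $y(v_j)\neq0$. We call $y$ {\it positive} if $y(v_j)>0$ for this $j$.

\begin{Lem}\label{lem-basis}
For every order there is a basis $v_1,\ldots,v_m$, and a division of $\{1,\ldots,m\}$ into consecutive blocks, with the following properties.
1) Let $W_j$ be the space $E_l$, where $l$ is the last index in the block of $j$. Then $W_j$ is rational, and $v_j$ is an interior point of $W_j\cap E_+$ in $W_j$.
2) The level of a non-zero $y\in\Gamma$ is the first index of a block, and $y$ is positive if and only if it is positive in the order.
\end{Lem}
\begin{proof}
The convex subspaces of $\Gamma$ form a chain $\Gamma=\Gamma_0\supset\cdots\supset\Gamma_r=0$ with Archimedean quotients. Let $W^\alpha\subset E$ be the annihilator of $\Gamma_\alpha$. The order on $\Gamma_{\alpha-1}/\Gamma_\alpha$ comes from an embedding in $\R$, that is, from evaluation at a vector $w_\alpha\in W^\alpha\setminus W^{\alpha-1}$. Successively add to $w_\alpha$ a large multiple of $w_{\alpha-1}$. Then every coordinate which does not vanish identically on $W^\alpha$ is positive at $w_\alpha$. As the $\alpha$-th block take a basis of $W^\alpha$ modulo $W^{\alpha-1}$ which consists of $w_\alpha$ followed by vectors close to $w_\alpha$.
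\end{proof}

\subsection{The system of kernels}
From here to the end of Section \ref{subsec-decomp} we fix an order, a basis as in Lemma \ref{lem-basis}, and a positive rational form $F$ which is either Lorentzian or reverse Lorentzian.

A {\it type} is a non-decreasing sequence $I=(i_1,\ldots,i_{n-2})$ in $\{1,\ldots,m\}$. We write $J\leq I$ for the componentwise partial order, and $J\prec I$ for the lexicographic order, which refines it. The least type is ${\bf 1}=(1,\ldots,1)$. The type $I\wedge j$ is obtained from $I$ by lowering to $j$ all the entries greater than $j$.\footnote{For $n=2$ the only type is the empty one, and we agree that its last entry is $1$.} For any form $H$ put $H_I=H(\cdot,\cdot,v_{i_1},\ldots,v_{i_{n-2}})$. Define
$$K_I=\ker F_I,\qquad U_I=K_I^\perp\subset E^*,\qquad C_I=\bigcap_{J<I}K_J,\qquad C_{\bf 1}=E.$$

\begin{Lem}\label{lem-kernel}
We have $K_I=\{x\mid F(x,E,W_{i_1},\ldots,W_{i_{n-2}})=0\}$. In particular, $U_I$ is rational and depends only on the blocks of the entries of $I$, and $U_J\subset U_I$ for $J\leq I$.
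\end{Lem}
\begin{proof}
Suppose that $x$ lies in the kernel of $F(\cdot,\cdot,u_1,\ldots,u_{n-2})$, where each $u_p$ is an interior point of $W_{i_p}\cap E_+$. For non-zero $u\in W_{i_1}\cap E_+$ put $B_u=F(\cdot,\cdot,u,u_2,\ldots,u_{n-2})$. Then $B_u(x,u_1)=0$ and $B_u(u_1,u_1)>0$. By Lemma \ref{lem-hodge} the linear function $u\mapsto B_u(x,x)$ does not change sign on $W_{i_1}\cap E_+$. It vanishes at the interior point $u_1$, so it is zero. By the same lemma $x\in\ker B_u$. Thus we can replace the $u_p$, one at a time, by arbitrary interior points, and these span $W_{i_p}$.
\end{proof}

\begin{Def}
Let $\cS$ be the vector space of real forms $H$ such that $K_I\subset\ker H_I$ for all $I$. A form $H\in\cS$ is {\it admissible} if each $H_I$ is positive semi-definite on $C_I$. It is {\it strict} if $H_I(x,x)>0$ for all $I$ and all $x\in C_I\setminus K_I$.
\end{Def}

A strict form is an interior point, in $\cS$, of the cone of admissible forms.

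\begin{Lem}\label{lem-strict}
For every $\varepsilon>0$ there is a rational $\ell\in U_{\bf 1}$ with $\ell(v_1)>0$ such that the form $G$ is strict and $G(v_1)<\varepsilon\,\ell(v_1)^n$. Here $G=\ell^n-F$ in the Lorentzian case and $G=F-\ell^n$ in the reverse case.
\end{Lem}
\begin{proof}
For any $\ell\in U_{\bf 1}$ we have $G\in\cS$. Let $I\neq{\bf 1}$ have last entry $k$, and let $x\in C_I\setminus K_I$. Then $\ell(x)=0$. Also $F_I(x,v_1)=F_J(x,v_k)=0$, where $J<I$ is obtained by replacing the entry $k$ by $1$. Lemma \ref{lem-hodge} now gives $G_I(x,x)>0$.

It remains to treat $I={\bf 1}$. The function $\ell_0(x)=F_{\bf 1}(x,v_1)/F(v_1)^{(n-1)/n}$ lies in $U_{\bf 1}$. For $\ell=c\,\ell_0$ we have $(\ell^n)_{\bf 1}(x,x)=c^nF_{\bf 1}(x,v_1)^2/F(v_1)$. Take $c>1$ in the Lorentzian case and $c<1$ in the reverse case. By Lemma \ref{lem-hodge}, $G_{\bf 1}$ is then positive definite on $E/K_{\bf 1}$. For $c$ close to $1$ we also have $G(v_1)<\varepsilon\,\ell(v_1)^n$. Both conditions are open, so they hold for a rational $\ell\in U_{\bf 1}$ close to $c\,\ell_0$.
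\end{proof}

\begin{Lem}\label{lem-prop}
If $x\in E_j\cap K_{I\wedge j}$ then $x\in K_I$.
\end{Lem}
\begin{proof}
We use induction on $I$, and may assume that its last entry $k$ exceeds $j$. For $J<I$ we have $x\in K_{J\wedge j}$, and so $x\in K_J$. Thus $x\in C_I$. Let $G$ be a strict form. In $G_I(x,x)$ interchange one copy of $x$ with $v_k$, and expand that copy in $v_1,\ldots,v_j$. We obtain a combination of the numbers $G_J(x,v_k)$ with $J<I$, all of which vanish. Since $G$ is strict, $x\in K_I$.
\end{proof}

\subsection{Full types}
\begin{Def}
A type $I$ is {\it full} if for each of its entries $j$ the space $U_{I\wedge j}$ contains a function of level $j$. A {\it predecessor} of $I$ is a maximal element among the full types $J<I$. If $k$ is the last entry of $I$ we put $A_I=U_I\cap E_{k-1}^\perp$.
\end{Def}

\begin{Lem}\label{lem-full}
1) For every type $I$ there is a full type $J\leq I$ with $U_J=U_I$.
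2) Let $H\in\cS$ and suppose that $H_J=0$ for all $J\prec I$. Then $H_I$ is a quadratic form in functions from $A_I$, and $H_I=0$ if $I$ is not full.
\end{Lem}
\begin{proof}
Suppose that fullness of $I$ fails at the entry $j$. Then $j>1$, since $U_{\bf 1}$ contains a function of level $1$. Also $K_{I\wedge j}$ contains a vector $x\in v_j+E_{j-1}$. Let $i_1,\ldots,i_p$ be the entries of $I$ which are less than $j$. By Lemma \ref{lem-prop}, $x\in K_{(i_1,\ldots,i_p,m,\ldots,m)}$. Hence $H(x,v_{i_1},\ldots,v_{i_p},E,\ldots,E)=0$ for every $H\in\cS$. So in the definition of $H_I$ we may replace each $v_j$ by $v_j-x\in E_{j-1}$.

Let $I'$ be obtained from $I$ by lowering all the entries $j$ to $j-1$. We have shown that $H_I$ is a combination of the $H_J$ with $J\leq I'$. This gives the last claim of 2). For $H=F$ it gives $K_I=K_{I'}$, and 1) follows by induction. Finally, let $k$ be the last entry of $I$ and let $l<k$. Then $H_I(v_l,\cdot)=H_J(v_k,\cdot)$ for some $J<I$. So in 2) the kernel of $H_I$ contains $K_I+E_{k-1}=A_I^\perp$.
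\end{proof}

\begin{Lem}\label{lem-old}
The space $A_I\cap C_I^\perp$ is the sum of the spaces $A_I\cap U_J$, where $J$ runs over the predecessors of $I$.
\end{Lem}
\begin{proof}
Both sides vanish for $I={\bf 1}$, so let the last entry of $I$ be $k>1$. For any type $J$, Lemma \ref{lem-prop} gives $K_J=K_{J\wedge(k-1)}\cap(K_J+E_{k-1})$. Dually, $U_J=U_{J\wedge(k-1)}+(U_J\cap E_{k-1}^\perp)$. Summing over $J<I$ we get
$$C_I^\perp=U_{I\wedge(k-1)}+\sum_{J<I}(A_I\cap U_J).$$
Since $I\wedge(k-1)<I$, intersecting with $A_I$ gives $A_I\cap C_I^\perp=\sum_{J<I}(A_I\cap U_J)$. By Lemma \ref{lem-full}, each $U_J$ with $J<I$ is contained in $U_{J'}$ for some predecessor $J'$.
\end{proof}

\begin{Lem}\label{lem-pred}
Let $J$ be a predecessor of a full type $I$. Then there are $i<j$ and $r\geq1$ such that $J$ has no entries strictly between $i$ and $j$, and $I$ is obtained from $J$ by raising $r$ entries from $i$ to $j$. If $U_{J\wedge j}$ contains a function of level $j$ then $r=1$.
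\end{Lem}
\begin{proof}
The spaces $U_I$ increase with $I$. So a type $J'$ is full whenever each of its entries is an entry of some full type $\leq J'$.

Let $p$ be the first position where $J$ and $I$ differ, and let $j$ be the entry of $I$ there. Let $p,\ldots,p'$ be the positions $\geq p$ at which the entry of $J$ is less than $j$, and let $i$ be the entry of $J$ at $p'$. Raising these entries to $j$ gives the componentwise maximum of the full types $J$ and $I\wedge j$. This type is full, greater than $J$ and at most $I$, so it equals $I$. Raising the same entries only to $i$ gives a full type less than $I$, which must be $J$ itself. Finally, suppose that $U_{J\wedge j}$ contains a function of level $j$. Then raising only the entry at $p'$ to $j$ gives a full type, and this type must be $I$.
\end{proof}

\section{Caps with a prescribed leading term}\label{sec-caps}

\subsection{Three constructions of caps}
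We define recursively certain families of caps $\Omega(t_1,\ldots,t_s)$, which we call {\it models}. The parameters range over a region $t_p\geq Rt_{p+1}$, $t_s\geq0$, where $R$ is a large integer depending on the model. To each pair of parameters $t_p,t_q$ with $p<q$ we attach an integer $b(t_p,t_q)$.\\

\noindent 1. (Simplex) For $c\geq2$, the set $S_c(t)=\{p\in\R^c_{\geq0}\mid\sum p_i<t\}$ is a model.\\

\noindent 2. (Cutting along a face) Let $\Omega$ be a model in $\R^c$, let $a\geq0$, and let $t$ be a new parameter, placed first. For a rational $\lambda>0$ let $\Omega^\lambda$ be the result of stretching the first coordinate of $\Omega$ by the factor $\lambda$. Denote the coordinates in $\R^{a+c}$ by $p_0,\ldots,p_a,\sigma_1,\ldots,\sigma_{c-1}$, and put
$$\sigma_c=p_0+\cdots+p_a+\sigma_1+\cdots+\sigma_{c-1}-t,\qquad \sigma=(\sigma_1,\ldots,\sigma_c).$$
The model $t^a*_\lambda\Omega$ is the part of the orthant where $\sigma_c<0$ or $\sigma\in\Omega^\lambda$. We omit $\lambda$ when it equals $1$. We increase the old values of $b$ by $a$, and put $b(t,t_q)=a$ for each old parameter $t_q$.\\

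\noindent 3. (Shortening the face) Let $1\leq r\leq a$, and let $z$ be one more parameter, placed right after $t$. A new model is obtained by adding to $t^a*\Omega$ the part of the orthant where
$$p_1+\cdots+p_r+\sigma_1+\cdots+\sigma_c<z.$$
We keep the values of $b$ from $t^a*\Omega$, and put $b(t,z)=a-r$ and $b(z,t_q)=a$.\\

The complement of a model in the orthant is given by linear inequalities as in Lemma \ref{lem-param}, with right-hand sides linear in the parameters. For large $R$, every model in $\R^n$ satisfies
\begin{equation}\label{eq-size}
S_n(t_1)\subset\Omega(t_1,\ldots,t_s)\subset2t_1T.
\end{equation}

\begin{Lem}\label{lem-moments}
Let $\pi$ be a homogeneous polynomial of degree $k$. Its integral over a model is a homogeneous polynomial in the parameters, rational if $\pi$ is. For $p<q$, each of its monomials which contains $t_q$ has degree at most $b(t_p,t_q)+k$ in $t_1,\ldots,t_p$.
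\end{Lem}
\begin{proof}
This is clear for a simplex. In construction 2 we use $p_1,\ldots,p_a,\sigma_1,\ldots,\sigma_c$ as coordinates. The slice of the orthant over $\sigma\in\Omega^\lambda$ is the simplex
$$p_0+\cdots+p_a=Y,\qquad Y=t+\sigma_c-\sigma_1-\cdots-\sigma_{c-1},$$
and $Y\geq0$ for large $R$. Therefore
\begin{equation}\label{eq-two}
\int_{t^a*_\lambda\Omega}\pi=\int_{S_{a+c}(t)}\pi+\int_{\Omega^\lambda}\tilde\pi(t,\sigma)\,d\sigma,
\end{equation}
where $\tilde\pi$ is the integral of $\pi$ over the slice. It is homogeneous of degree $a+k$. A term of $\tilde\pi$ of degree $l$ in $\sigma$ has degree $a+k-l$ in $t$. The claim follows from the inductive bound for polynomials of degree $l$.

In construction 3 we must add to (\ref{eq-two}) the quantity
\begin{equation}\label{eq-three}
\int_{S_c(z)}\hat\pi(t,z,\sigma)\,d\sigma-\int_\Omega\hat\pi(t,z,\sigma)\,d\sigma.
\end{equation}
Here $\hat\pi$ is the integral of $\pi$ over the part of the slice where $p_1+\cdots+p_r<z-\sum\sigma_i$. It is homogeneous of degree $a+k$. Integrating over $p_{r+1},\ldots,p_a$ first, we see that its degree in $t$ is at most $a-r+k$. This gives the bound for the pair $(t,z)$. The other bounds follow as before.
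\end{proof}

We record three special cases. For $\pi=1$ we have $\tilde\pi=Y^a/a!$, and the coefficient of $t^{a-r}z^r$ in $\hat\pi$ is $1/(r!(a-r)!)$. For $\pi=p_0$ we have $\tilde\pi=Y^{a+1}/(a+1)!$.

A {\it tower} is a model $t_1^{a_1}*(t_2^{a_2}*(\cdots*S_{a_s}(t_s)))$, and its {\it main monomial} is $t_1^{a_1}\cdots t_s^{a_s}$. For a tower, $b(t_p,t_q)=a_1+\cdots+a_p$.

\begin{Lem}[Signs of coefficients]\label{lem-signs}
1) Let $\Omega$ be a model in $\R^c$ and $M$ a monomial of degree $c$ in its parameters. The coefficient of $t^aM$ in $|t^a*\Omega|$ has the same sign as that of $M$ in $|\Omega|$. In particular, the main monomial of a tower has a positive coefficient in its volume.

Now let $\Omega$ be a tower with main monomial $M$, and let $a\geq1$.
2) If $z$ is the first parameter of $\Omega$ and $\lambda$ is large, then $t^{a-1}zM$ has a negative coefficient in $|t^a*_\lambda\Omega|$.
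3) The monomial $t^{a-r}z^rM$ has a negative coefficient in the volume of the model given by construction 3.
\end{Lem}
\begin{proof}
Part 1) follows from (\ref{eq-two}). For 2), the coefficient of $t^{a-1}$ in $|t^a*_\lambda\Omega|$ is
$$\frac{\lambda}{(a-1)!}\int_\Omega(\sigma_c-\lambda\sigma_1-\sigma_2-\cdots-\sigma_{c-1})\,d\sigma.$$
So it is enough to see that $zM$ has a positive coefficient in the integral of the first coordinate over $\Omega$. This is obvious if $\Omega$ is a simplex. Otherwise it follows from 1) and from (\ref{eq-two}) with $\pi=p_0$. For 3), the only term which contains both $z$ and the parameters of $\Omega$ is the second term of (\ref{eq-three}). The coefficient of $t^{a-r}z^r$ in it is $-|\Omega|/(r!(a-r)!)$.
\end{proof}

\subsection{Substituting linear functions for the parameters}
Let $\Phi(t_1,\ldots,t_s)$ be the volume of a model in $\R^n$, and let $y_1,\ldots,y_s$ be positive linear functions on $E$. Then $\Phi(y)=\Phi(y_1,\ldots,y_s)$ is a form. Given a monomial $\mu$ of degree $n$ in the $y_q$, list the levels of its factors in non-decreasing order. The first $n-2$ of them make up the {\it type} of $\mu$. A function vanishes on $v_i$ unless its level is at most $i$. Therefore
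\begin{equation}\label{eq-type}
\mu_J=0\quad\text{unless the type of $\mu$ is}\ \leq J.
\end{equation}

\begin{Def}
The form $\Phi(y)$ is {\it subordinate} to a type $I$ if the levels of $y_1,\ldots,y_s$ strictly increase, and there are types $I_1,\ldots,I_s\leq I$ with the following two properties: $y_q\in U_{I_q}$, and every monomial of $\Phi$ which contains $t_q$ has type $\geq I_q$.
\end{Def}

\begin{Lem}\label{lem-sub}
If $H=\Phi(y)$ is subordinate to $I$, then $H\in\cS$, and $H_J$ vanishes on $C_J$ for all $J\succ I$.
\end{Lem}
\begin{proof}
Let $\mu$ be a monomial of $\Phi(y)$ with $\mu_J\neq0$, and let $y_q$ be any of its factors. By (\ref{eq-type}), $I_q\leq J$. So $y_q$ vanishes on $K_J$. If $J\succ I$ then $I_q\neq J$, so $y_q$ vanishes on $C_J$.
\end{proof}

The next proposition is the key step. It says that the square of any $u\in A_I$ can be produced in position $I$. If $u$ already occurs at a smaller type, then the negative of its square can be produced too.

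\begin{Prop}\label{prop-key}
Let $I$ be a full type. Let $\theta=u^2$ with $0\neq u\in A_I$, or let $\theta=-u^2$ with $0\neq u\in A_I\cap U_J$ for a predecessor $J$ of $I$. Then there is a sequence of positive multiples $H^\nu$ of forms subordinate to $I$, such that $H^\nu_I\to\theta$ and $H^\nu_{I'}\to0$ for all $I'\prec I$.
\end{Prop}
\begin{proof}
We may assume that $u$ is positive. We first find a form $\Phi(y)$ subordinate to $I$, with $y_s=u$, and a monomial $M'$ of type $I$ divisible by $t_s^2$, whose coefficient in $\Phi$ has the sign of $\theta$.

If $\theta=u^2$ put $J=I$. In both cases $J$ is full, $u\in U_J$, and no entry of $J$ exceeds the level of $u$. We build a tower as follows. For each value $l$ which occurs in $J$ and is less than the level of $u$, take a positive function of level $l$ in $U_{J\wedge l}$. Its exponent is the multiplicity of $l$ in $J$. The last function is $u$, and its exponent is $2$ plus the multiplicity of its level in $J$. To the function of level $l$ we attach the type $J\wedge l$; for $u$ this is $J$. Consider a monomial in the volume which contains the parameter of level $l$. By Lemma \ref{lem-moments}, for each $l'<l$ it has no more factors of level $\leq l'$ than $J$ has entries $\leq l'$. So its type is $\geq J\wedge l$, and the tower gives a form subordinate to $I$. Its main monomial $M$ has type $J$. For $\theta=u^2$ we take $M'=M$.

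For $\theta=-u^2$ let $i,j,r$ be as in Lemma \ref{lem-pred}. The level of $u$ is at least $j$. So the tower has a parameter $t$ of level $i$, with exponent $a\geq r$. It enters at a step $t^a*\Omega$, where $\Omega$ is a tower whose parameters have levels $\geq j$. We modify this step and keep all the others.

{\it Case 1: $U_{J\wedge j}$ contains a function of level $j$.} Then $r=1$. If $\Omega$ has no parameter of level $j$, we insert a positive function of this level from $U_{J\wedge j}$, with exponent $0$ and attached type $J\wedge j$. Now the first parameter $z$ of $\Omega$ has level $j$. Replace $t^a*\Omega$ by $t^a*_\lambda\Omega$ with $\lambda$ large. The degree bounds are the same as above, so the form is still subordinate to $I$.

{\it Case 2: there is no such function.} Then all the parameters of $\Omega$ have levels $>j$. Apply construction 3 at this step. For the new parameter $z$ take a positive function of level $j$ in $U_{I\wedge j}$, which exists because $I$ is full, and attach to it the type $I\wedge j$. The degree bounds for monomials which contain an old parameter are the same as above. Since $b(t,z)=a-r$ at this step, a monomial which contains $z$ has, for each $l'<j$, no more factors of level $\leq l'$ than $I$ has entries $\leq l'$. So its type is $\geq I\wedge j$, and the form is subordinate to $I$.

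In both cases $M'=M(z/t)^r$ has type $I$, and its coefficient is negative by Lemma \ref{lem-signs}.

It remains to isolate $M'$. Replace $y_p$ by $\varepsilon^{(n+1)^{s-p}}y_p$, which preserves subordination. Divide $\Phi$ by the power of $\varepsilon$ acquired by $M'$, and let $\varepsilon\to0$. Let $\mu\neq M'$ be a monomial of $\Phi$, and let $t_p$ be the first parameter whose exponents in $\mu$ and $M'$ differ. Then $p<s$. If the exponent in $\mu$ is greater, the contribution of $\mu$ tends to zero. If it is smaller, the type of $\mu$ is $\succ I$, because $M'$ has degree at most $n-2$ in $t_1,\ldots,t_p$. In that case $\mu_{I'}=0$ for all $I'\preceq I$ by (\ref{eq-type}).

Finally, $M'(y)_{I'}=0$ for $I'\prec I$, and $M'(y)_I$ is a positive multiple of $u^2$. Indeed, in a non-zero term of $M'(y)_I$ each vector $v_{i_p}$ must be substituted in a factor of level $i_p$.
\end{proof}

\section{The piecewise Bernstein-Ku\v{s}nirenko theorem}\label{sec-main}

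\subsection{Decomposition of a strict form}\label{subsec-decomp}
Let $\cK\subset\cS$ be the closed convex cone generated by the forms which are subordinate to some type.

\begin{Prop}\label{prop-cone}
Every admissible form belongs to $\cK$.
\end{Prop}
\begin{proof}
We show, by descending induction on $I$ in the order $\prec$, that $\cK$ contains every admissible $H$ with $H_J=0$ for all $J\prec I$. If $H_I=0$, this is the inductive hypothesis, or else $H=0$. So by Lemma \ref{lem-full} we may assume that $I$ is full. Consider the linear map on $\cS$ given by
$$\rho(H')=\big((H'_J)_{J\prec I},\ H'_I,\ (H'_J|_{C_J})_{J\succ I}\big).$$
By the inductive hypothesis $\ker\rho\subset\cK$. Hence $\rho(\cK)$ is closed, and so is the convex cone $\cQ=\{\theta\mid(0,\theta,0)\in\rho(\cK)\}$.

By Proposition \ref{prop-key} and Lemma \ref{lem-sub}, $\cQ$ contains $w^2$ for $w\in A_I$. It also contains $-u^2$ for $u\in A_I\cap U_J$, where $J$ is a predecessor of $I$. Therefore it contains
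$$\pm2uw=\lim_{\varepsilon\to0}\big((\varepsilon w\pm u/\varepsilon)^2-(u/\varepsilon)^2\big).$$
Put $A'=A_I\cap C_I^\perp$. By Lemma \ref{lem-old}, $\cQ$ contains the linear span of $A'\cdot A_I$.

Now $H_I$ is a quadratic form in functions from $A_I$. It is positive semi-definite on $C_I$, and hence on $A_I^\perp+C_I$, which is the annihilator of $A'$. So modulo the span of $A'\cdot A_I$ it is a sum of squares of functions from $A_I$. Thus $H_I\in\cQ$. Choose $H'\in\cK$ with $\rho(H')=(0,H_I,0)$. Then $H-H'$ is admissible and $(H-H')_J=0$ for $J\preceq I$. By the inductive hypothesis $H-H'\in\cK$, and so $H\in\cK$.
\end{proof}

Let us call $\Phi(y)$ a {\it rational cap form} if it lies in $\cS$, the $y_p$ are rational elements of $U_{(m,\ldots,m)}$, and the functions $y_p-Ry_{p+1}$ and $y_s$ are positive in the order. Here $R$ is the constant of the model.

\begin{Prop}\label{prop-rational}
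Every strict rational form is a combination, with positive rational coefficients, of at most $\binom{m+n-1}{n}$ rational cap forms.
\end{Prop}
\begin{proof}
We first show that a subordinate form $\Phi(y)$ is a limit of rational cap forms. Let $j_p$ be the first index in the block which contains the level of $y_p$. The space $U_{I_p}\cap E_{j_p-1}^\perp$ is rational and contains $y_p$. So it has a rational element which does not vanish on $W_{j_p}$. By Lemma \ref{lem-basis} this element does not vanish at $v_{j_p}$. Note also that $y_p(v_{j_p})\geq0$, and that $y_{p+1}(v_{j_p})=0$.

Hence, for $p=1,2,\ldots$ in turn, we can choose a rational $y'_p$ in this space, arbitrarily close to $y_p$, so that $y'_p(v_{j_p})>0$ and $y'_{p-1}(v_{j_{p-1}})>R\,y'_p(v_{j_{p-1}})$. The levels of $y_p$ and $y'_p$ lie in the same block. By Lemma \ref{lem-kernel}, all the factors of a monomial of $\Phi(y')$ of type $J$ still lie in $U_J$. So $\Phi(y')\in\cS$ by (\ref{eq-type}), and $\Phi(y')$ is a rational cap form.

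By Proposition \ref{prop-cone}, a strict form is therefore an interior point, in $\cS$, of the closure of the convex cone generated by rational cap forms. So it lies in this cone itself. By Carath\'eodory's theorem it is a positive combination of linearly independent generators. If the form is rational, then so are the coefficients.
\end{proof}

\subsection{The main theorem and its corollaries}

\begin{Th}[Converse to the Alexandrov-Fenchel inequality]\label{th-main}
Let $F$ be a positive rational form which is Lorentzian (respectively, reverse Lorentzian). Then there is a finite rational fan with support $E_+$, on each cone of which $F$ is realized by an additive family $P(x)$ of polytopes (respectively, Newton polyhedra) in $\R^n$. On each cone $P(x)$ depends only on the class of $x$ modulo the kernel $\{x\mid F(x,E,\ldots,E)=0\}$.
\end{Th}
\begin{proof}
It is enough to realize $F$ on some cone of every order. Indeed, by Lemma \ref{lem-compact} finitely many of these cones cover $E_+$, and the hyperplanes of their facets cut $E_+$ into the required fan.

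Fix an order. Take a rational polytope $Q$ of volume $1$ (respectively, a Newton polyhedron of covolume $1$) with $\binom{m+n-1}{n}$ corners, and put $\omega=\min|\det M_i|$. Apply Lemma \ref{lem-strict} with $\varepsilon=\omega/(4^nn!)$. By Proposition \ref{prop-rational} we can write
$$G=\sum_iw_i\,\Phi_i(y^i),\qquad y^i=(y^i_1,y^i_2,\ldots),$$
where $\Phi_i$ is the volume of a model $\Omega_i$.

A positive function is non-negative at $v_1$, so the point $y^i(v_1)$ lies in the parameter region of $\Omega_i$. By (\ref{eq-size}) we get
$$w_i\,y^i_1(v_1)^n\leq n!\,G(v_1)<\omega\,\ell(v_1)^n/4^n.$$
Choose a positive rational diagonal matrix $D_i$ with $\det D_i=w_i/|\det M_i|$, whose largest entry $d_i$ is at most $2(w_i/\omega)^{1/n}$. Then $\ell-2d_iy^i_1$ is positive at $v_1$, and hence in the order.

By (\ref{eq-size}) and Lemma \ref{lem-param}, there is now a cone of the order on which the sets $D_i\Omega_i(y^i(x))$ are the caps of additive families and lie in $\ell(x)T$. Cut them off the corners of $\ell(x)Q$ as in Lemma \ref{lem-cut}. The removed volume is $G(x)$. So the resulting family has volume $\ell^n-G=F$ (respectively, covolume $\ell^n+G=F$). All the linear functions used lie in $U_{(m,\ldots,m)}$, so they vanish on the kernel of $F$.
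\end{proof}

The integral points of a rational cone form a finitely generated semigroup. So Examples \ref{ex-index} and \ref{ex-mult} give the following.

\begin{Cor}[Bernstein-Ku\v{s}nirenko theorem for big subspaces]\label{cor-subspaces}
Let $X$ be an irreducible $n$-dimensional variety and let $L_1,\ldots,L_m\in\K$ be big. The semigroup of all the subspaces $L^x$ is a finite union of finitely generated subsemigroups $S$ with the following property. There is a map $\Delta$ from $S$ to rational polytopes in $\R^n$ such that $\Delta(MM')=\Delta(M)+\Delta(M')$ and
$$[M_1,\ldots,M_n]=n!\,V(\Delta(M_1),\ldots,\Delta(M_n))$$
for all $M,M',M_1,\ldots,M_n\in S$.
\end{Cor}

For a suitable $d$ all the polytopes $\Delta(M^d)$ are integral. A generic system on $X$ taken from $M_1^d,\ldots,M_n^d$ then has exactly as many solutions as a generic system of Laurent polynomials with these Newton polytopes. The corollary holds equally for big and nef divisors on a projective variety in any characteristic.

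\begin{Cor}[Local version]\label{cor-ideals}
Let $\fa_1,\ldots,\fa_m$ be $\fm$-primary ideals in a Noetherian local ring of dimension $n$. The semigroup they generate is a finite union of finitely generated subsemigroups with the following property. On each of them there is a map $N$ to rational Newton polyhedra in $\R^n$ which takes products to sums, and such that $e(\mathfrak b_1,\ldots,\mathfrak b_n)$ is $n!$ times the mixed covolume of $N(\mathfrak b_1),\ldots,N(\mathfrak b_n)$.
\end{Cor}

\subsection{Three subspaces for which a subdivision is needed}
On $\C^3$ with coordinates $t,u,v$ consider the subspaces
$$L_1=\langle1,t\rangle,\qquad L_2=\langle1,u,v\rangle,\qquad L_3=\langle t,(t-1)u,v\rangle.$$

\begin{Prop}\label{prop-three}
There are no convex bodies $\Delta_1,\Delta_2,\Delta_3\subset\R^3$ with $[L_i,L_j,L_l]=6V(\Delta_i,\Delta_j,\Delta_l)$ for all $i,j,l$. The same holds for the big subspaces $L_i^kL_1L_2L_3$ when $k$ is large.
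\end{Prop}
\begin{proof}
The indices $[L_1,L_1,L_i]$ and $[L_i,L_i,L_i]$ vanish. For a fixed generic $t$ the spaces $L_2$ and $L_3$ coincide, so $[L_1,L_j,L_l]=1$ for $j,l\in\{2,3\}$. Clearly $[L_2,L_2,L_3]=1$. Two generic equations from $L_3$ define the curve $u=c_1t/(t-1)$, $v=c_2t$, whence $[L_2,L_3,L_3]=2$.

Suppose that the bodies exist. Then $\Delta_1$ is a segment, and $\Delta_2,\Delta_3$ are flat. The projections of $\Delta_2$ and $\Delta_3$ along $\Delta_1$ have the same positive area, equal to their mixed area. By the equality case of Minkowski's inequality they are translates. So we may assume that $\Delta_2,\Delta_3$ are the graphs of affine functions $l_2,l_3$ over one planar body. The map $(p,z)\mapsto(p,l_2(p)+l_3(p)-z)$ preserves volume and interchanges them. Hence $V(\Delta_2,\Delta_2,\Delta_3)=V(\Delta_2,\Delta_3,\Delta_3)$, a contradiction.

Now suppose that bodies exist for the big subspaces for infinitely many $k$. Scale them by $1/k$ and translate them to contain the origin. The volume of their sum stays bounded. By John's theorem a volume preserving linear map puts the sum in a fixed ball. The Blaschke selection theorem then gives limit bodies for $L_1,L_2,L_3$, which is impossible.
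\end{proof}

\section{A cone which does not depend on the variety}\label{sec-uniform}

\subsection{Caps depending on two parameters}
The following lemma adapts Shephard's construction \cite{Sh} to covolumes.

\begin{Lem}\label{lem-two}
For every $\Lambda\geq1$ there is a rational $\delta=\delta(n,\Lambda)>0$ with the following property. Let $G=t^n+\sum_{d=2}^n\binom ndg_dt^{n-d}\mu^d$ be a rational form in $t,\mu$, with $0\leq g_2\leq\Lambda$ and $|g_d|\leq\Lambda g_2$. Then $G$ is realized on the cone $|\mu|\leq\delta t$ by Newton polyhedra whose caps lie in $2tT$.
\end{Lem}
\begin{proof}
For a positive vector $\alpha$ put $N(\alpha)=\{p\in O\mid\sum p_j/\alpha_j\geq1\}$. Suppose that $\beta_j/\alpha_j$ is non-increasing in $j$. We claim that $N=x_1N(\alpha)+x_2N(\beta)$ has covolume
\begin{equation}\label{eq-shephard}
\frac1{n!}\sum_{i=0}^n\binom ni\alpha_1\cdots\alpha_{n-i}\,\beta_{n-i+1}\cdots\beta_n\,x_1^{n-i}x_2^i.
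\end{equation}
Let $s_j(\tau)$ be $\alpha_j$ for $\tau<x_1$ and $\beta_j$ for $\tau\geq x_1$. The formulas $p_j=\int_{\tau_{j-1}}^{\tau_j}s_j$ give a bijection between sequences $0=\tau_0\leq\tau_1\leq\cdots\leq\tau_n$ and points $p\in O$. Its Jacobian is $\prod s_j(\tau_j)$. If $\tau_n\geq x_1+x_2$, then splitting the integrals at $x_1$ shows that $p\in N$.

If $\tau_n<x_1+x_2$, choose a positive vector $\xi$ with $\xi_js_j(\tau_j)=\xi_{j+1}s_{j+1}(\tau_j)$ for $j<n$. The ratios $s_{j+1}/s_j$ are non-increasing in $\tau$. So on the interval $(\tau_{j-1},\tau_j)$ we have $\xi_js_j=\min_l\xi_ls_l$. Hence
$$\langle\xi,p\rangle=\int_0^{\tau_n}\min_l\xi_ls_l<\int_0^{x_1+x_2}\min_l\xi_ls_l=\min_N\xi,$$
and $p\notin N$. Integrating the Jacobian over $\tau_n<x_1+x_2$ gives (\ref{eq-shephard}).

Now let $e_i$ be the value of $G$ on $n-i$ copies of $(1,\delta)$ and $i$ copies of $(1,-\delta)$. With constants depending only on $n$ and $\Lambda$,
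$$e_i=1+O(\delta^2g_2),\qquad e_{i-1}-2e_i+e_{i+1}=4\delta^2g_2(1+O(\delta)).$$
So $e_{i-1}e_{i+1}-e_i^2=4\delta^2g_2(1+O(\delta))$, which is non-negative for small $\delta$. Take $\alpha=(e_0,1,\ldots,1)$ and $\beta_j=\alpha_je_{n-j+1}/e_{n-j}$. For small $\delta$ all these numbers lie between $1/2$ and $2$. Write $(t,\mu)=x_1(1,\delta)+x_2(1,-\delta)$. By (\ref{eq-shephard}), $N$ is the required family.
\end{proof}

\subsection{Estimates from the Alexandrov-Fenchel inequality}
Let $F$ be a Lorentzian form. We write its values as products, and put $h=(1,\ldots,1)$ and $\|z\|=\max|z_i|$. Assume that $h^n=1$. Then $|z_1\cdots z_n|\leq\|z_1\|\cdots\|z_n\|$. Call $x$ {\it primitive} if $xh^{n-1}=0$. For primitive $x$ put $q(x)=-x^2h^{n-2}$. This is non-negative by Lemma \ref{lem-hodge}.

\begin{Lem}\label{lem-estimate}
There is a constant $C(n)$ such that $|xyz_3\cdots z_n|\leq C(n)\sqrt{q(x)q(y)}$ for all primitive $x,y$ and all $z_i$ with $\|z_i\|\leq1$.
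\end{Lem}
\begin{proof}
Below $C$ denotes various constants which depend only on $n$. We prove by induction on $d$ that
$$(a_d)\quad|xz_2\cdots z_dh^{n-d}|\leq C\sqrt{q(x)},\qquad(b_d)\quad|xyz_3\cdots z_dh^{n-d}|\leq C\sqrt{q(x)q(y)}.$$
The statements $(a_1)$ and $(b_2)$ are clear. Next, write $z_2=ch+y$ with $y$ primitive. Then $|c|\leq1$ and $q(y)\leq2$. So $(a_{d-1})$ and $(b_d)$ imply $(a_d)$.

It remains to show that $(a_d)$ implies $(b_{d+1})$. By polarization we may assume that $x=y$. Consider the products $Z=(h\pm z_3/2)\cdots(h\pm z_{d+1}/2)h^{n-d-1}$. We have $h^2Z\geq2^{-n}$, and $|xhZ|\leq C\sqrt{q(x)}$ by $(a_d)$. Lemma \ref{lem-hodge} gives $x^2Z\leq Cq(x)$. The average of $x^2Z$ over the signs is $-q(x)$. Therefore $|x^2Z|\leq Cq(x)$ for every choice of signs. Finally, $x^2z_3\cdots z_{d+1}h^{n-d-1}$ is a signed sum of the numbers $x^2Z$.
\end{proof}

\subsection{The uniform theorem}

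\begin{Th}\label{th-uniform}
There is a rational $\varepsilon=\varepsilon(n,m)>0$ such that every rational Lorentzian form on $\R^m$ is realized by polytopes on the cone spanned by the vectors $h+z$, $\|z\|\leq\varepsilon$.
\end{Th}
\begin{proof}
If $F(h)=0$ then $F=0$ and there is nothing to prove. So let $h^n=1$. Below, ``bounded'' means bounded in terms of $n$ and $m$, and $C$ denotes such a bound. Put $t(x)=xh^{n-1}$. We regard functions on the primitive hyperplane as functions on $E$ by projecting along $h$.

On this hyperplane use the coordinates $x_i-x_m$. Diagonalize $q$ by completing squares, each time choosing the largest diagonal coefficient. We get $q=\sum s_aw_a^2$ with bounded rational $s_a\geq0$. Both the rational coordinates $w_a$ and the dual basis $y_a$ are bounded. Then
$$t^n-F=\binom n2t^{n-2}q-\sum_{d=3}^n\binom ndt^{n-d}\sum_{a_1,\ldots,a_d}(y_{a_1}\cdots y_{a_d}h^{n-d})\,w_{a_1}\cdots w_{a_d}.$$

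Consider a non-zero term of the inner sum, ordered so that $s_{a_1}\leq s_{a_2}\leq\cdots$. By Lemma \ref{lem-estimate} its coefficient is at most $C\sqrt{s_{a_1}s_{a_2}}$ in absolute value. In particular $s_{a_1}>0$. Put $s=s_{a_2}$ and choose a rational $\eta>0$ with $s_{a_1}\leq\eta^2s\leq4s_{a_1}$. Put $\nu_1=\eta w_{a_1}$, and $\nu_l=w_{a_l}$ for $l\geq2$. The term equals $cs\,\nu_1\cdots\nu_d$ with $c$ bounded, and $s\nu_l^2\leq4q$ for all $l$. By the polarization identity, $\nu_1\cdots\nu_d$ is a fixed combination of the powers $(\pm\nu_1\pm\cdots\pm\nu_d)^d$. Thus
$$t^n-F=\binom n2t^{n-2}q+\sum_j\binom n{d_j}c_j\kappa_jt^{n-d_j}\mu_j^{d_j},\qquad d_j\geq3.$$
Here the number of terms, the rational numbers $c_j$ and $\kappa_j>0$, and the rational linear functions $\mu_j$ are all bounded. Moreover $\mu_j(h)=0$ and $\kappa_j\mu_j^2\leq Cq$.

Choose a rational $\gamma=\gamma(n,m)>0$ such that $q-\gamma\sum\kappa_j\mu_j^2$ is positive semi-definite, and diagonalize this difference as above. Attach to the $j$-th term the quadratic part $\binom n2\gamma\kappa_jt^{n-2}\mu_j^2$, and treat the squares in the difference as additional terms. We obtain
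$$t^n-F=\sum_{j=1}^rG_j,\qquad G_j=\sum_{d=2}^n\binom ndg_{jd}\,t^{n-d}\mu_j^d,\qquad0\leq g_{j2}\leq C,\quad|g_{jd}|\leq Cg_{j2}.$$
After adding zero terms, $r$ depends only on $n$ and $m$.

Fix a rational polytope $Q$ with $r$ corners, and put $\omega_j=2^{-n}|\det M_j|$. The number $n!|Q|-\sum\omega_j$ is positive, and after stretching a coordinate we may assume that it equals $1$. These data depend only on $n$ and $m$. Apply Lemma \ref{lem-two} to the forms $t^n+G_j/\omega_j$. It gives one $\delta=\delta(n,m)$, and caps $\Omega_j\subset2tT$ defined on the cone where $|\mu_j|\leq\delta t$ for all $j$. Cut the caps $\frac12\Omega_j$ off the corners of $tQ$. The resulting additive family satisfies
$$n!\,|P(x)|=n!\,|Q|\,t^n-\sum_j\omega_j(t^n+G_j/\omega_j)=F(x).$$
Finally, $t(h+z)\geq1-\|z\|$ and $|\mu_j(h+z)|\leq C\|z\|$. So the cone contains $h+z$ whenever $\|z\|\leq\varepsilon(n,m)$.
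\end{proof}

\begin{Cor}[Uniform Bernstein-Ku\v{s}nirenko theorem]\label{cor-uniform}
There is a number $k(n,m)$ with the following property. Let $X$ be any irreducible $n$-dimensional variety, let $L_1,\ldots,L_m\in\K$ be any subspaces, and let $k\geq k(n,m)$. Put $M_i=L_i(L_1\cdots L_m)^k$. Then there are rational polytopes $\Delta_1,\ldots,\Delta_m\subset\R^n$ such that for all $i_1,\ldots,i_n$
$$[M_{i_1},\ldots,M_{i_n}]=n!\,V(\Delta_{i_1},\ldots,\Delta_{i_n}).$$
\end{Cor}
\begin{proof}
Apply Theorem \ref{th-uniform} to the form of Example \ref{ex-index}, and take $k(n,m)=1/\varepsilon(n,m)$.
\end{proof}

\end{document}
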